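# Optimal Codes with Rank-Locality and Fewer Rows than Columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadhe, El Rouayheb, Duursma, and Sprintson bounded the rank distance $d$ of an $m\times n$ array code over $\mathbb F_q$ with dimension $k$ and $(r,\delta)$ rank-locality. They attained the bound when $r\mid k$ and $R\mid n\mid m$, where $R=r+\delta-1$. X. Chen recently attained it for every $m\ge n$ when there are at most $q+1$ repair groups. We go below $m=n$ at every dimension $k>r$. With at most $q$ groups, we construct optimal codes for every $m\ge k+d-1$, and for every multiple of $R$ with $m\ge R(d-1)/(\delta-1)$. The first threshold is exact for small dimensions. The second is exact, among multiples of $R$, for small distances. Over an arbitrary base field, we reduce the threshold above which every $m$ works from quadratic to linear in $n$. Finally, we show that Chen's limit on the number of groups has the right order for subcodes of Gabidulin codes.

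## I. Introduction

In a storage array, each server holds one column of an $m\times n$ codeword, and the servers are grouped into racks. Rank-locality, introduced by Kadhe *et al.* [1], lets a rack repair a few failed rows and columns on its own. The number of rows $m$ is both the amount of data per server in one codeword and the degree of the field used for decoding. It should therefore be small.

A code has $(r,\delta)$ *rank-locality* if each column lies in a *group* of at most $R=r+\delta-1$ columns on which the code has rank distance at least $\delta$. By [1, Theorem 1], such a code with $q^{mk}$ codewords satisfies
$$d_R(\mathcal C)\le n-k+1-\left(\lceil k/r\rceil-1\right)(\delta-1).\tag{1}$$
The main theorem of [1] attains (1) when $r\mid k$, $n=\mu R$, and $n\mid m$. Chen [2] attains (1) for $n=\mu R\le m$ and all $k$, provided that $R\mid m$ or $\mu\le q^{\gcd(m,R)}+1$. These codes lie inside Gabidulin codes, so they need $m\ge n$. Chen also obtains codes with $m<n$ when the number $\mu r-k$ of global parities is fixed [3].

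**Example 1.** Take $50$ racks of six servers, with $q=256$, $(r,\delta)=(4,3)$, and $k=196$. The bound (1) is $9$. The constructions of [1], [2] use at least $300$ rows. We show that the least possible number of rows is $24$.

**Our Contributions:** Let $\mu$ be the number of groups and $d$ the optimal distance. We obtain optimal $\mathbb F_{q^m}$-linear codes of every dimension in each of the following cases.

1. $\mu\le q$ and $m\ge k+d-1$ (Theorem 1).
2. $\mu\le q$, $R\mid m$, and $m\ge R(d-1)/(\delta-1)$ (Theorem 2).
3. $q$ and $\mu$ are arbitrary, and $m\ge\lambda(d+r-1)+(\mu+3)/\log_2q$, for an explicit $\lambda<2R/(\delta-1)$ (Theorem 4).

One group may be short, so $R$ need not divide $n$. For fixed $r,\delta$, the first threshold is necessary when $k$ is below a constant times $\sqrt n$. The second is necessary, among multiples of $R$, when $d$ is below a constant times $\sqrt n$. Both statements hold for nonlinear codes too (Theorem 3).

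Two questions remain open. At intermediate rates we determine the least $m$ only within a factor of two, up to rounding. For small $q$ we do not know whether every $m\ge n$ works. Theorem 5 shows that subcodes of Gabidulin codes of the same distance cannot achieve this.

## II. Preliminaries

### A. Notation

Put $F=\mathbb F_{q^m}$ and $y^{[i]}=y^{q^i}$, applied entrywise to vectors. The rank of a vector is the dimension of the $\mathbb F_q$-span of its entries. The rank of a polynomial is the rank of its coefficient vector. "Linear" means $F$-linear.

Throughout, $r\ge1$, $\delta\ge2$, $\mu\ge2$, and
$$n=\mu R-w,\qquad 0\le w<r,\qquad 1\le k\le\mu r-w.$$
The columns are partitioned into $\mu-1$ groups of size $R$ and a last group of size $R-w$. We set
$$t=\left\lceil\frac{k+w}{r}\right\rceil,\qquad d=n-k+1-(t-1)(\delta-1),\qquad \Delta=d-1.\tag{2}$$
Then $t\le\mu$ and $d\ge\delta$.

### B. Moore Matrices and Gabidulin Codes

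We use two standard facts.

**(F1)** Elements $y_1,\dots,y_N$ of an extension of $\mathbb F_q$ are independent over $\mathbb F_q$ if and only if $\det(y_j^{[i]})_{0\le i<N,\,1\le j\le N}\ne0$. Any $N$ consecutive exponents may be used instead.

**(F2)** A surjective linear map $F^N\to F^{N'}$ whose matrix has entries in $\mathbb F_q$ lowers rank by at most $N-N'$. It preserves rank if $N=N'$.

If $y\in F^N$ has rank $N$ and $K\le N$, the Gabidulin code $\mathcal G_K(y)=\langle y,y^{[1]},\dots,y^{[K-1]}\rangle$ has rank distance $N-K+1$ [7]–[9]. The usual parity-check proof of this fact also gives information when the entries of $y$ are dependent.

**Lemma 1.** *Let $c,y\in F^N$ satisfy $c\cdot y^{[i]}=0$ for $0\le i<\Delta$. If $c$ has rank $\rho\le\Delta$, then $c=\sum_{l=1}^{\rho}\beta_lc_l$, where $\beta_l\in F$, $c_l\in\mathbb F_q^N$, and $c_l\cdot y=0$.*

*Proof.* Expand $c$ in a basis $\beta_1,\dots,\beta_\rho$ of the span of its entries. The hypothesis becomes $\sum_l\beta_l^{[-i]}(c_l\cdot y)=0$ for $0\le i<\Delta$. Now apply (F1). ∎

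## III. Bounds on the Distance and the Number of Rows

**Proposition 1.** *Let $\mathcal C\subseteq\mathbb F_q^{m\times n}$ have $q^{mk}$ codewords and rank distance at least $\delta$ on each group. Then $d_R(\mathcal C)\le d$. If equality holds, then*
$$m\ge\frac{n\Delta}{n-k}.\tag{3}$$

*Proof.* For $t=1$, the first claim is the Singleton bound. For $t\ge2$, the last group and $t-2$ other groups are determined by $(t-1)r-w\le k-1$ of their columns. Add columns of a further group to bring this number to $k-1$. Two distinct codewords agree on these $k-1$ columns. They therefore agree on $k-1+(t-1)(\delta-1)=n-d$ columns.

If $d_R(\mathcal C)=d$, deleting $\Delta$ rows is injective on $\mathcal C$. Hence $mk\le n(m-\Delta)$, which is (3). ∎

Both arguments are standard. Inequality (3) is the Singleton bound for the transposed code [7]; see also [3, Proposition 3.3].

We call a code as in Proposition 1 *optimal* if $d_R(\mathcal C)=d$. When $w=0$, and more generally when $t=\lceil k/r\rceil$, this means equality in (1).

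**Remark 1.** Take an optimal linear $[\mu R,k+w]$ code and shorten it on $w$ columns of the last group. The result contains an optimal $[n,k]$ code with the same $d$.

## IV. Two Classes of Optimal Codes

### A. Codes with $k+d-1$ Rows

We multiply the encoding polynomials of Tamo and Barg [5] by a fixed polynomial whose roots are consecutive conjugates.

**Construction 1.** Assume $\mu\le q$ and $m\ge k+\Delta$. Let $\mathcal I$ consist of the $k$ smallest integers $i\ge0$ with $(i+w)\bmod R<r$. Its largest element is $k-1+(t-1)(\delta-1)=n-d$.

Choose $\theta$ of degree $m$ over $\mathbb F_q$ such that the powers $\theta^i$, $i\in\mathcal I$, are independent over $\mathbb F_q$. Choose distinct nonzero $a_1,\dots,a_{\mu-1}\in\mathbb F_q$, and put
$$A(x)=\prod_{i=0}^{\Delta-1}(x-\theta^{[i]}),\qquad h_j=x^R-a_j\ \ (j<\mu),\qquad h_\mu=x^{R-w}.$$
A message is a polynomial $p=\sum_{i\in\mathcal I}p_ix^i\in F[x]$. Group $j$ stores the coefficients of $Ap\bmod h_j$.

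The first lemma below shows that $\theta$ exists. The second controls both the local and the global distance.

**Lemma 2.** *An element $\theta$ as in Construction 1 exists.*

*Proof.* An alternating polynomial is divisible by the Vandermonde determinant, so
$$\det(z_l^{\,i})_{0\le l<k,\ i\in\mathcal I}=S(z_0,\dots,z_{k-1})\prod_{l<l'}(z_{l'}-z_l).$$
Here $S$ has degree at most $(t-1)(\delta-1)$ in each variable. Substitute $z_l=z^{q^l}$. By (F1) over $\mathbb F_q(z)$, the left side stays nonzero. Thus $S(z,z^q,\dots,z^{q^{k-1}})$ is a nonzero polynomial. Since $t\le q$, its degree is at most
$$(t-1)(\delta-1)\frac{q^k-1}{q-1}<(\delta-1)q^k.$$

At least half of the elements of $F$ have degree $m$, and $q^m/2\ge q^{k+\delta-1}/2\ge(\delta-1)q^k$. So one such element $\theta$ is not a root. Its first $k$ conjugates are distinct, so the Vandermonde factor is nonzero as well. Now (F1) gives the required independence. ∎

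**Lemma 3.** *Let $V\subset\mathbb F_q[x]$ be an $\mathbb F_q$-space of dimension at most $m-\Delta$ in which no nonzero polynomial vanishes at $\theta$. Then $Ap$ has rank at least $d$ for every nonzero $p$ in the $F$-span of $V$.*

*Proof.* Suppose that $Ap$ has rank at most $\Delta$. Apply Lemma 1 with $y=(1,\theta,\theta^2,\dots)$. It writes $Ap$ as a combination of polynomials in $\mathbb F_q[x]$ that vanish at $\theta$. These vanish at every conjugate of $\theta$. Hence $p(\theta^{[i]})=0$ for $\Delta\le i<m$.

Write $p=\sum_lc_lf_l$ in a basis $(f_l)$ of $V$. Then $\sum_lc_lf_l(\theta)^{[i]}=0$ for at least $\dim V$ consecutive values of $i$. The elements $f_l(\theta)$ are independent over $\mathbb F_q$, so (F1) gives $p=0$. ∎

**Theorem 1.** *If $\mu\le q$ and $m\ge k+d-1$, then Construction 1 gives an optimal linear code.*

*Proof.* We begin with the global distance. The $h_j$ are pairwise coprime polynomials over $\mathbb F_q$ of total degree $n$, and $\deg Ap<n$. By the Chinese remainder theorem and (F2), the codeword of $p$ has the same rank as $Ap$. Lemma 3 with $V=\langle x^i:i\in\mathcal I\rangle$ shows that this rank is at least $d$ for $p\ne0$. In particular, the code has dimension $k$.

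Next, we prove locality. Let $j<\mu$. Then $x^wp\equiv\tilde p\pmod{h_j}$, where $\tilde p$ is a combination of at most $k$ monomials of degree less than $r$. Since $m\ge k+\Delta\ge\mu r-w>r$, Lemma 3 applies to the span of these monomials. So $A\tilde p$ is zero or has rank at least $d$.

Reduction modulo $h_j$ maps the polynomials of degree less than $\Delta+r$ onto $F^R$. By (F2), it lowers rank by at most $\Delta+r-R=d-\delta$. Multiplication by $x^w$ modulo $h_j$ is invertible over $\mathbb F_q$, so it preserves rank. Thus $Ap\bmod h_j$ is zero or has rank at least $\delta$.

For $j=\mu$, we have $p\equiv\tilde p\pmod{h_\mu}$ with $\deg\tilde p<r-w$. The same argument applies, because $(\Delta+r-w)-(R-w)=d-\delta$. ∎

**Example 2.** Take $n=9$, $k=4$, and $r=\delta=2$, as in [1, Example 2], but with $q=3$. Then $d=5$ and $\mathcal I=\{0,1,3,4\}$. Any $\theta$ of degree $8$ may be used. The three groups store the remainders of
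$$(x-\theta)(x-\theta^3)(x-\theta^9)(x-\theta^{27})\,(p_0+p_1x+p_3x^3+p_4x^4)$$
modulo $x^3-1$, $x^3+1$, and $x^3$. This is an optimal code of $8\times9$ arrays. By (3), seven rows are impossible.

### B. Codes Whose Number of Rows Does Not Grow with the Length

When $m<k+\Delta$, the conclusion of Lemma 1 no longer forces a codeword to vanish. We arrange instead that it produces a shorter word of no greater rank, and then argue by descent.

For the construction, assume that
$$w=0,\qquad m=\ell R,\qquad \ell(\delta-1)\ge\Delta,\qquad \ell<\mu\le q.$$
We identify a finitely supported sequence $g=(g_0,g_1,\dots)$ over $F$ with the vector polynomial
$$g(x)=\Big(\sum_{b\ge0}g_{bR+a}\,x^b\Big)_{0\le a<R}\in F[x]^R.$$
The *length* of $g\neq0$ is one more than the index of its last nonzero entry. Multiplying $g$ by a polynomial of degree $e$ adds exactly $eR$ to its length.

Fix $\eta\in F$ of degree $\ell$ over $\mathbb F_q$, with minimal polynomial $\Pi$. For $\alpha=(\alpha_0,\dots,\alpha_{R-1})\in F^R$, put $y_{bR+a}=\alpha_a\eta^b$ and
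$$\phi_i(g)=\sum_\nu g_\nu y_\nu^{[i]}=\alpha^{[i]}\cdot g(\eta^{[i]}).$$
For $p\in F[x]$ we then have
$$\phi_i(pg)=p(\eta^{[i]})\,\phi_i(g).\tag{4}$$

**Lemma 4.** *There is a choice of $\alpha$ with the following properties.*

1. *Its entries form a basis of $F$ over $\mathbb F_q(\eta)$.*
2. *For each $0\le j<\ell$, no nonzero $g$ of length at most $d-\delta$ satisfies $\phi_i(g)=0$ for all $0\le i<\Delta$ with $i\not\equiv j\pmod\ell$.*

*Proof.* Put $N=d-\delta$, so that $N\le(\ell-1)(\delta-1)$. At most $\delta-1$ integers in $[0,\Delta)$ are congruent to $j$ modulo $\ell$. Let $I_j$ consist of the first $N$ of the others.

Introduce variables $Z_{a,i}$ for $0\le a<R$ and $0\le i<m$. Let $D_j$ be the determinant of the matrix with rows $i\in I_j$, columns $0\le bR+a<N$, and entries $Z_{a,i}(\eta^{[i]})^b$. An empty determinant is $1$.

We claim that $D_j\ne0$. Let $N_a\le\ell-1$ be the number of columns with a given $a$. Cut $I_j$ into consecutive runs of lengths $N_0,\dots,N_{R-1}$. Within a run the indices are distinct modulo $\ell$, so the $\eta^{[i]}$ are distinct. Set $Z_{a,i}=1$ for $i$ in run $a$, and $Z_{a,i}=0$ otherwise. Up to sign, $D_j$ becomes a product of nonzero Vandermonde determinants. This proves the claim.

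Now consider the nonzero polynomial
$$D=\det(Z_{a,b\ell})_{0\le a,b<R}\cdot\prod_{j=0}^{\ell-1}D_j.$$
Each factor has degree at most one in each variable, and each variable occurs in at most $\ell-1$ of the $D_j$. So $D$ has degree at most $\ell<q$ in each variable.

By uniqueness of base-$q$ expansions, the substitution $Z_{a,i}=z_a^{q^i}$ keeps the monomials of $D$ distinct. The result has degree less than $q^m$ in each $z_a$, so it is nonzero at some $\alpha\in F^R$. The first factor gives property 1, by (F1) over $\mathbb F_{q^\ell}$. The other factors give property 2. ∎

**Construction 2.** Choose $\alpha$ as in Lemma 4. Let $\mathcal B$ be the space of sequences of length at most $\Delta+r$ on which $\phi_0,\dots,\phi_{\Delta-1}$ vanish. Let $\mathcal M\subseteq F[x]^R$ be the $F[x]$-module generated by $\mathcal B$. For distinct $a_1,\dots,a_\mu\in\mathbb F_q$, define
$$\mathcal C=\{(g(a_1),\dots,g(a_\mu)) : g\in\mathcal M,\ \deg g<\mu\}.$$

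**Lemma 5.** *The space $\mathcal B$ has rank distance at least $d$. It has a basis $b_1,\dots,b_r$ in which $b_i$ has length $\Delta+i$. For every root $\xi$ of $\Pi$, the vectors $b_1(\xi),\dots,b_r(\xi)$ are linearly independent.*

*Proof.* By property 1, the elements $y_0,\dots,y_{m-1}$ are independent over $\mathbb F_q$. Since $\Delta+r\le m$, Lemma 1 gives the distance. By (F1), the last $r$ of the $\Delta+r$ entries can be chosen freely and determine the others. This gives the basis.

Suppose that $b\in\mathcal B$ vanishes at $\xi=\eta^{[j]}$. Then $b=(x-\xi)g$, where $g$ has length at most $\Delta+r-R=d-\delta$. By (4), $\phi_i(g)=0$ for all $0\le i<\Delta$ with $i\not\equiv j\pmod \ell$. Property 2 gives $g=0$. ∎

**Theorem 2.** *If $\mu\le q$, $R\mid m$, and $m\ge R(d-1)/(\delta-1)$, then an optimal linear code exists.*

*Proof.* By Remark 1, we may assume that $w=0$. If $m\ge n$, Theorem 1 applies. Otherwise $\ell=m/R<\mu$, and we use Construction 2. Evaluation at $a_1,\dots,a_\mu$ is an invertible map over $\mathbb F_q$ on sequences of length at most $n$. It therefore preserves dimension and rank.

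*Dimension.* Write $k=(t-1)r+u$ with $1\le u\le r$. Then $n-\Delta=(t-1)R+u$. The sequences $x^lb_i$ span $\mathcal M$ over $F$ and have distinct lengths $lR+\Delta+i$. Exactly $k$ of these lengths are at most $n$. So $\dim\mathcal C=k$.

*Locality.* For $g\in\mathcal M$, we have $g(a_j)=b(a_j)$ for some $b\in\mathcal B$. Evaluation at $a_j$ maps $F^{\Delta+r}$ onto $F^R$, so it lowers rank by at most $d-\delta$. By Lemma 5, $g(a_j)$ is zero or has rank at least $\delta$.

*Distance.* Suppose that $\mathcal M$ contains a nonzero sequence of rank at most $\Delta$. Let $g$ be a shortest one. By (4), $\phi_0,\dots,\phi_{\Delta-1}$ vanish on $g$. Lemma 1 writes $g$ as a combination of at most $\Delta$ vectors $f_l\in\mathbb F_q[x]^R$ with $\alpha\cdot f_l(\eta)=0$.

The entries of $f_l(\eta)$ lie in $\mathbb F_q(\eta)$, so property 1 gives $f_l(\eta)=0$. Thus $\Pi$ divides every $f_l$, and $g=\Pi g'$ with $g'$ of rank at most $\Delta$.

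Write $g=\sum_ip_ib_i$ with $p_i\in F[x]$. At each root $\xi$ of $\Pi$ we have $\sum_ip_i(\xi)b_i(\xi)=0$, so every $p_i(\xi)$ is zero by Lemma 5. Hence $\Pi$ divides every $p_i$, and $g'\in\mathcal M$. But $g'$ is shorter than $g$, a contradiction. ∎

### C. Tightness

**Theorem 3.** *Let $\mu\le q$. The following statements hold whether or not the codes are required to be linear.*

1. *If $k(t-1)(\delta-1)<n-k$, an optimal code exists if and only if $m\ge k+d-1$.*
2. *If $(d-1)(rn-Rk)<R(n-k)$ and $R\mid m$, an optimal code exists if and only if $m\ge R(d-1)/(\delta-1)$.*
3. *If $w=0$, every optimal code satisfies*
$$m\ge d-1+\frac12\min\Big\{k,\ \frac{r(d-1)}{\delta-1}\Big\}.$$

Without the factor $\frac12$, the last expression is the smaller of the thresholds in Theorems 1 and 2.

*Proof.* Theorems 1 and 2 give existence. For necessity, rewrite the bound (3) as
$$\frac{n\Delta}{n-k}=k+\Delta-\frac{k(t-1)(\delta-1)}{n-k}=\frac{R}{\delta-1}\left(\Delta-\frac{\Delta(rn-Rk)}{R(n-k)}\right).$$
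In part 1 this gives $m>k+\Delta-1$. In part 2 it gives $(\delta-1)m/R>\Delta-1$. Both left sides are integers, so the claims follow.

In part 3 we have $(t-1)r<k$. Hence (3) gives
$$\frac1{m-\Delta}\le\frac{n-k}{k\Delta}=\frac1k+\frac{(t-1)(\delta-1)}{k\Delta}\le\frac1k+\frac{\delta-1}{r\Delta}.\qquad∎$$

In Example 1, Theorem 2 allows $m=24$, while (3) requires $m\ge2400/104>23$.

## V. Codes over Small Base Fields

We now drop the conditions $\mu\le q$ and $R\mid m$. The evaluation points will be random. The codewords of smallest support will form Gabidulin codes, so that only the other codewords need to be counted.

**Theorem 4.** *Let $\lambda=\max\{R/(\delta-1),\,(R+r)/\delta\}$. For every $q$ and $\mu$, an optimal linear code exists whenever*
$$m\ge\lambda(d+r-1)+\frac{\mu+3}{\log_2q}.$$

*Proof.* By Remark 1, assume that $w=0$. Write $k=(t-1)r+u$ with $1\le u\le r$, and put $s=\mu-t+1$. Then $\Delta=sR-u$.

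Since $q^m>\mu$, there are MDS codes $X,X'\subseteq F^\mu$ of dimensions $t$ and $t-1$. A message is a tuple $(x_0,\dots,x_{r-1})$ with $x_l\in X^{[l]}$ for $l<u$ and $x_l\in X'$ for $l\ge u$. The messages form a space of dimension $k$. Choose $v_1,\dots,v_\mu\in F^R$ independently and uniformly. Group $j$ stores
$$\sum_{l=0}^{r-1}x_{l,j}\,v_j^{[l]}.$$
The *support* of a message is the set of $j$ for which some $x_{l,j}\ne0$. A nonzero message has support of size at least $s$. We define one bad event for each set $S$ of at least $s$ groups.

*Case $|S|=s$.* Let $z\in X$ have support $S$. The bad event is that the vector $(z_jv_j)_{j\in S}$ has rank less than $sR$. This vector is uniform and $sR\le\Delta+r$, so the probability is at most $q^{sR-m}\le2^{-\mu}$.

A message with support $S$ has $x_l\in Fz^{[l]}$ for $l<u$, and $x_l=0$ otherwise. Outside the bad event, its codeword restricts on $S$ to a nonzero word of $\mathcal G_u((z_jv_j)_{j\in S})$. Its rank is then at least $sR-u+1=d$.

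*Case $|S|=s+i$ with $i\ge1$.* The bad event is that some message with support $S$ gives a codeword of rank at most $\Delta$. Up to scalars, there are at most $2q^{m(u+ir-1)}$ messages with this support.

Fix one of them. The entries of its codeword on $S$ are independent random variables. Each is the value of a nonzero polynomial of degree at most $q^{r-1}$ at a uniform point. So each takes any given value with probability at most $q^{r-1-m}$.

If the rank is at most $\Delta$, these entries satisfy an $\mathbb F_q$-space of relations of dimension $|S|R-\Delta=u+iR$. There are at most $4q^{\Delta(u+iR)}$ such spaces, and each determines $u+iR$ entries from the others. The bad event therefore has probability at most
$$8\,q^{(\Delta+r)(u+iR)-m(1+i(\delta-1))}\le2^{-\mu}.$$
Here we used $u+iR\le\lambda(1+i(\delta-1))$, which holds for $i\ge1$.

There are fewer than $2^\mu$ sets $S$, so some choice of the $v_j$ avoids all bad events. The code then has dimension $k$ and distance at least $d$. By the first case, each $v_j$ has rank $R$. So the $j$-th local code lies in $\mathcal G_r(v_j)$, which has distance $\delta$. ∎

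**Remark 2.** If $\delta=2$ or $r=1$, then $\lambda=R/(\delta-1)$, the constant of Theorem 2. For fixed $r,\delta$, the threshold is $O(n)$. It is at most $n$ when $d+r-1\le(n-\mu-3)/\lambda$. So, over every base field and for large $n$, all $m\ge n$ work for a positive fraction of the dimensions.

The next result shows that subcodes of Gabidulin codes cannot give such a theorem. It is proved in the Appendix.

**Theorem 5.** *For each $R\ge2$ there are constants $t_0$ and $c$ with the following property. Let $n=\mu R\le m$, $R\nmid m$, and $k=tr$ with $t\ge t_0$. If a Gabidulin code of distance $d$ contains an optimal linear code, then*
$$\mu\le t+c\,q^{\gcd(m,R)}.$$

## VI. Related Work and Comparison

**1) Codes with Locality:** The message polynomials of Construction 1 are those of Tamo and Barg [5]. The use of one shortened group follows Kolosov *et al.* [6].

**2) Codes with Rank-Locality and $m\ge n$:** Bastioni, Darwish, and Micheli [4] obtain optimal codes from Drinfeld modules, with groups indexed by elements of $\mathbb F_q$. Chen [2, Theorem 4.2] evaluates linearized polynomials at fractions such as $f(\theta)/(\theta^R-a)$. This is the closest predecessor of Construction 1. The case $w=0$, $m\ge n$ of Theorem 1 is due to Chen, who allows $q^{\gcd(m,R)}+1$ groups there. Theorem 5 shows that, for $R\nmid m$ and fixed $t\ge t_0$, this number has the right order for Gabidulin subcodes.

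For arbitrary $q$ and $\mu$, [2, Theorem 2.4] requires $m>(n-\gcd(m,n))\min\{2k,d-1\}$. This can be quadratic in $n$, whereas the threshold of Theorem 4 is linear.

**3) Codes with Rank-Locality and $m<n$:** For fixed $q$ and a fixed number of global parities, Chen [3] shows that the least $m$ has order $\log n$. That proof also counts words of low rank, and in that range it is stronger than Theorem 4. The same paper treats local checks over a prescribed subfield. In that setting it gives exact degrees for one global parity, and obstructions to containment in Gabidulin codes. Our constructions allow any number of global parities, and Theorem 5 prescribes no subfield.

## Appendix: Proof of Theorem 5

Let $\Omega$ be the algebraic closure of $F$. Products of vectors are taken entrywise.

**Lemma 6.** *Let $X\subseteq\Omega^J$ have dimension $t$, and let $y,z\in\Omega^J$. Suppose that $X'\subseteq X$ has codimension at most $h$ and that $yX'+zX'\subseteq X$. If $t>h^2$, there are a nonzero $x\in X$ and a nonzero $G\in\Omega[Y,Z]$ of degree at most $t$ such that $x_jG(y_j,z_j)=0$ for all $j$.*

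*Proof.* We use induction on $t$. Consider the matrix over $\Omega[Y,Z]$ of the map
$$X'\oplus X'\to X,\qquad(a,b)\mapsto(y-Y)a+(z-Z)b.$$
At $(Y,Z)=(y_j,z_j)$, its image lies in $\{x\in X:x_j=0\}$. So any nonzero $t\times t$ minor serves as $G$, with any nonzero $x$.

If there is no such minor, the left kernel gives a nonzero $\Omega$-linear map $p:X\to\Omega[Y,Z]$ with $p(ya)=Yp(a)$ and $p(za)=Zp(a)$ for $a\in X'$. Let $M'\subseteq M$ be the sets of leading monomials of $p(X')\subseteq p(X)$ in a fixed monomial order. Put $h'=|M\setminus M'|\le h$.

We have $YM'\cup ZM'\subseteq M$. So the last element of $M$ in any row or column of the exponent grid lies outside $M'$. Hence $\dim p(X)=|M|\le h'^2$.

The pair $X'\cap\ker p\subseteq\ker p$ satisfies the same inclusion as $X'\subseteq X$, with codimension at most $h-h'$. Also $t>\dim\ker p\ge t-h'^2>(h-h')^2$. The induction hypothesis now applies. ∎

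*Proof of Theorem 5.* Choose $t_0$ so that
$$t_0>\big(6R^3+4R(1+\log_2t_0)\big)^2,$$
and put $e=\gcd(m,R)$. Shortening on $t-t_0$ groups preserves optimality and turns a Gabidulin code into a Gabidulin code. So it suffices to prove $\mu\le cq^e$ when $t=t_0$. Let $\mathcal C\subseteq\mathcal G_{(t-1)R+r}(\gamma)$ be optimal.

*Step 1: one vector per group.* This step is the argument of [2, Theorem 3.1]. For a set $S$ of $t-1$ groups, let $u_S$ be a nonzero word of $\mathcal G_{(t-1)R+1}(\gamma)$ that vanishes on $S$. Its other entries are independent over $\mathbb F_q$.

The words of $\mathcal G_{(t-1)R+r}(\gamma)$ that vanish on $S$ have the basis $u_S,\dots,u_S^{[r-1]}$. They all lie in $\mathcal C$, since vanishing on $S$ imposes at most $(t-1)r$ conditions on $\mathcal C$. So the local code on a group $j\notin S$ is $\mathcal G_r(u_S|_j)$.

As $r<R$, the multiples of $u_S|_j$ are the only vectors $v$ for which $v,\dots,v^{[r-1]}$ all lie in this local code. Hence there are $v_j\in F^R$ of rank $R$ such that every $u_S$ has the form $x*v:=(x_jv_j)_j$.

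From now on, let $\mathcal G_K$ denote the $\Omega$-span of $\mathcal G_K(\gamma)$, which has the same rank distance. Put
$$X=\{x\in\Omega^\mu:x*v\in\mathcal G_{(t-1)R+1}\}.$$
The words $u_S$ with $S\subset\{1,\dots,t\}$ give $\dim X\ge t$. A nonzero $x\in X$ has at most $t-1$ zeros. So $\dim X=t$, and restriction to any $t$ or more indices is injective on $X$.

*Step 2: maps that almost preserve $X$.* By (F1), $v_j,\dots,v_j^{[R-1]}$ is a basis of $\Omega^R$. Write
$$v_j^{[R]}=\sum_{a=1}^{R}(\beta_{a,j}v_j)^{[R-a]},\qquad T_ax=\beta_ax^{[a]}.\tag{5}$$
The sum of the spaces $(X*v)^{[i]}$, $0\le i<R$, is direct and lies in $\mathcal G_{tR}$. By dimension, it equals $\mathcal G_{tR}$.

The vectors $x\in X$ with $x*v\in\mathcal G_{(t-1)R}$ form a subspace of codimension at most one. For these $x$,
$$(x*v)^{[R]}=\sum_a(T_ax*v)^{[R-a]}$$
lies in $\mathcal G_{tR}$. Hence $T_ax\in X$ for every $a$.

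Define the *defect* of a semilinear map $T$ to be the codimension in $X$ of $\{x\in X:Tx\in X\}$. Defect is subadditive under composition and under sums of linear maps, and inversion preserves it. Each $T_a$ has defect at most one.

Partition the groups according to the set $I=\{a:\beta_{a,j}\ne0\}$. There are at most $2^R$ classes, so it suffices to bound a class $J$ with $|J|\ge t$. We restrict everything to $J$, which does not increase defects.

By (5), the entries of $v_j$ span the $q^R$ roots of $Z^{[R]}-\sum_{a\in I}(\beta_{a,j}Z)^{[R-a]}$. These roots are distinct, so $R\in I$. They lie in $F$ and form a vector space over $\mathbb F_{q^\epsilon}$, where $\epsilon=\gcd I$. Thus $\epsilon\mid e$. Since $R\nmid m$, the set $I$ contains an element smaller than $R$.

*Step 3: the coefficients take few values.* Let $\varphi x=x^{[1]}$. Modulo $R$, the number $\epsilon$ is a sum of fewer than $R$ elements of $I$. So some product $T$ of at most $2R$ maps $T_a^{\pm1}$, $a\in I$, has the form $T=\beta\varphi^\epsilon$.

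Replacing $v_j$ by $\rho_jv_j$ and $X$ by $\rho^{-1}X$ conjugates all these maps by $\rho$. Choose $\rho\in\Omega^J$ with $\beta\rho^{q^\epsilon-1}=1$. Then $T=\varphi^\epsilon$, and it has defect at most $2R$. Multiplication by $\beta_a$ equals $T_a\varphi^{-a}$, so it has defect at most $1+2R^2$.

Since $\Omega$ is infinite, there is a linear combination $y$ of the $\beta_a$ such that $y_j$ determines the tuple $(\beta_{a,j})_{a\in I}$. Let $b$ be the least integer with $q^{\epsilon b}>t$, and put $z=y^{[\epsilon b]}$. Then $b\le1+\log_2t$.

Multiplication by $y$ has defect at most $3R^3$. Multiplication by $z$ is its conjugate by $\varphi^{\epsilon b}$, so it has defect at most $3R^3+4Rb$. By the choice of $t_0$, Lemma 6 applies and gives a polynomial $G$.

The polynomial $G(Y,Y^{q^{\epsilon b}})$ is nonzero and has degree at most $t^2q^e$. It vanishes at $y_j$ for all but at most $t-1$ indices $j$. Outside those indices, the tuple $(\beta_{a,j})_{a\in I}$ therefore takes at most $t^2q^e$ values.

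*Step 4: each value occurs rarely.* Suppose that the tuple is constant on a set $J'$ with $|J'|\ge R(t+R)$, and restrict to $J'$. Fix $a\in I$ with $a<R$, and put $\psi=\varphi^a$. Both $\psi$ and $\varphi^R$ now have defect at most one. In particular, there is a nonzero $x$ with $x,\psi x,\dots,\psi^{t-1}x\in X$.

The entries of each $v_j$, $j\in J'$, span the same $R$-dimensional space. The restricted Gabidulin word $x*v$ has rank at least $(|J'|-t+1)R$. So $x$ has rank at least $|J'|-t+1\ge a(t+R)$. Its entries therefore span at least $t+R$ dimensions over $\mathbb F_{q^a}$.

By (F1), the vectors $x,\psi x,\dots,\psi^{t+R-1}x$ are independent. The first $t$ of them span $X$, and $t\ge R$, so $\psi^R$ has defect $R$. But $\psi^R=(\varphi^R)^a$ has defect at most $a<R$, a contradiction.

Steps 3 and 4 give $|J|\le t+R(t+R)t^2q^e$. Summing over the classes proves the theorem. ∎
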